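\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Ricci shrinkers with nonnegative intermediate Ricci curvature]{Splitting of Shrinking Gradient Ricci Solitons with Nonnegative Intermediate Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete shrinking gradient Ricci solitons $(M^n,g,f)$ with nonnegative Ricci curvature. Such a soliton is expected to be a finite quotient of the product of a Euclidean space and a compact soliton. This is known when the sectional curvature is nonnegative and, more generally, when $\Ric_2\ge0$. We prove it when $\Ric_k\ge0$ for any $k\le n-2$. In fact it is enough that $\Ric(v,v)+\varepsilon K(v,w)\ge0$ for all orthonormal $v,w$ on a single end, for some $\varepsilon>0$. No upper bound on the curvature is assumed. In particular, such a soliton is compact if its Ricci curvature is positive at one point. We also construct a soliton end with positive Ricci curvature, which shows that the case $\varepsilon=0$ cannot be settled by an argument confined to an end.
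\end{abstract}

\maketitle

\section{Introduction}

A complete connected Riemannian manifold $(M^n,g)$, $n\ge2$, is a shrinking gradient Ricci soliton if it carries a smooth function $f$ with
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\tfrac12 g.
\end{equation}
These solitons generate self-similar Ricci flows, and since the work of Perelman \cite{P} they have been the basic models for singularities. They are classified in dimension at most three; see \cite{Cao}. In higher dimensions, a central problem is to decide when a noncompact soliton is a cylinder over a compact one.

\smallskip
One form of this problem is Cao's conjecture that a soliton with constant scalar curvature is rigid, that is, a finite quotient of the product of a Euclidean space and an Einstein manifold. Petersen and Wylie \cite{PW} proved it when the radial sectional curvatures vanish, and Cheng and Zhou \cite{ChZ} completed the four-dimensional case. Li, Ou, Qu and Wu \cite{LOQW} treated dimension five with scalar curvature $\frac32$. They observed that the Ricci curvature is then nonnegative, and forced its two smallest eigenvalues to vanish by an integral argument at infinity. The conjecture is now known in dimension five \cite{H}, and whenever the minimum set of $f$ is totally geodesic \cite{LLOQWZ}.

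\smallskip
In this paper we make no assumption on the scalar curvature, and ask whether the sign of the Ricci curvature already forces a splitting. The following problem is well known; see \cite{CL} and \cite[Questions 1.1 and 1.2]{SX}.

\smallskip
\noindent{\bf Question}: Is every shrinking gradient Ricci soliton with $\Ric\ge0$ a finite quotient of $\R^m\times N$ with $N$ compact? In particular, does $\Ric>0$ imply compactness?

\smallskip
Write $K(v,w)$ for the sectional curvature. Recall that $\Ric_k\ge0$ means $\sum_{i=1}^kK(v,e_i)\ge0$ for all orthonormal $v,e_1,\dots,e_k$. The condition weakens as $k$ grows. It is nonnegative sectional curvature for $k=1$ and nonnegative Ricci curvature for $k=n-1$. Munteanu and Wang \cite{MW} answered the Question for $k=1$. Li and Ni \cite{LN} and Wu and Wu \cite{WW} answered it for $k=2$, and Shi and Xu \cite{SX} recently gave new proofs of both results. For $k\le n-2$, Lai and Wu \cite{LW} showed that the universal cover splits as $\R^m\times N$ with $\Ric_N>0$, but their theorem leaves open whether $N$ is compact. For K\"ahler solitons, Xu and Zhang \cite{XZ} obtained the splitting from $\Ric\ge0$ alone.

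\smallskip
We consider the condition that, for some constant $\Lambda\ge0$,
\begin{equation}\label{pinch}
K(v,w)\ge-\Lambda\Ric(v,v)\quad\text{for all orthonormal }v,w.
\end{equation}
Equivalently, $\Ric(v,v)+\varepsilon K(v,w)\ge0$ for some $\varepsilon>0$, however small. By an end we mean an unbounded component of the complement of a compact set. The main result is the following.

\begin{theo}\label{main}
Let $(M^n,g,f)$ be a complete noncompact shrinking gradient Ricci soliton. If \eqref{pinch} holds on one end of $M$, then $M$ is isometric to a finite quotient of $\R^m\times N^{n-m}$, where $m\ge1$ and $N$ is either a point or a compact shrinking soliton with positive Ricci curvature.
\end{theo}

This answers the Question for every intermediate Ricci curvature other than the Ricci curvature itself.

\begin{coro}\label{inter}
Let $(M^n,g,f)$ be a complete shrinking gradient Ricci soliton with $\Ric_k\ge0$ for some $1\le k\le n-2$. Then $M$ is a finite quotient of $\R^m\times N$ with $m\ge0$ and $N$ as above. If $\Ric>0$ at one point, then $M$ is compact.
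\end{coro}

The corollary applies, for example, when the sum of the lowest $n-2$ eigenvalues of the curvature operator is nonnegative. In dimension five we obtain a list.

\begin{coro}\label{five}
A complete noncompact five-dimensional shrinking gradient Ricci soliton with $\Ric_3\ge0$ outside a compact set is a finite quotient of $\R^5$, $\R^3\times\mathbb S^2$, $\R^2\times\mathbb S^3$ or $\R\times N^4$, with $N^4$ a compact shrinking soliton.
\end{coro}

Our proof reaches its contradiction on the end. The next result shows that no such contradiction is available under $\Ric>0$ alone.

\begin{prop}\label{example}
There is a solution of \eqref{soliton} on $[r_0,\infty)\times\mathbb S^3$ which has positive Ricci curvature, is complete as $r\to\infty$, and is asymptotic to the round cylinder.
\end{prop}

\noindent\textbf{Remark.} We do not settle the Question for $k=n-1$, nor Cao's conjecture. If the scalar curvature is constant, then $\Ric(\nabla f,\cdot)=0$, and \eqref{pinch} makes the radial curvatures vanish. So Theorem \ref{main} can be viewed as an extension of the Petersen--Wylie theorem to nonconstant scalar curvature.

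\medskip
We now explain the method. Let $\lambda_1\le\dots\le\lambda_n$ be the Ricci eigenvalues. The proof in \cite{MW} uses the sign of $\sum_jK_{1j}\lambda_j$ to obtain $\lambda_1\ge c/f$. Under \eqref{pinch} this sum has no sign. A barrier then gives only a polynomial lower bound for $\lambda_1$ on part of the end, with an exponent that we cannot control. We contradict it by showing that the Ricci curvature along rays decays, in the mean, faster than every power.

Let $b$ be the Busemann function of a ray and put $\phi=f-b^2/4$. We write $\Delta b=\eta+q$ with $\eta,q\ge0$, where $\eta$ bounds the integral of the Ricci curvature along the rays of $b$. There are two main ingredients. First, the equation $\Delta_ff=\frac n2-f$ gives an exact linear identity between $\eta$ and $q$ (Proposition \ref{identity}). In it $q$ has a favorable sign wherever $\phi$ is large, and this is why no curvature bound is needed. Second, \eqref{pinch} makes $q$ negligible compared with $\Delta b$ wherever $\phi$ is bounded (Proposition \ref{key}).

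Several tools come from earlier work. Shi and Xu \cite{SX} use Busemann functions on solitons, with a Hessian bound similar to Lemma \ref{busemann}(ii); their argument for $k=2$ relies on the inequality $2\Ric\le Rg$. The function $\phi$ plays the role of Perelman's reduced distance based at the singular time \cite{P,Na}, and Lemmas \ref{busemann}(iv) and \ref{diam} are versions of his estimates. Lemma \ref{rank} follows \cite{LW}.

\smallskip
Section \ref{sec2} collects basic formulas. In Section \ref{sec3} we estimate the Busemann function and derive the identity. In Section \ref{sec4} we bound the geometry where $\phi$ is bounded, and show that $b\eta$ tends to zero there. Section \ref{sec5} contains the key estimate and the rapid decay. Theorem \ref{main} and its corollaries are proved in Section \ref{sec6}, and Proposition \ref{example} in Section \ref{sec7}.

\section{Notation and basic formulas on shrinking solitons}\label{sec2}

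In this section we fix notation and list the known facts that will be used. Let $R$ be the scalar curvature, $dV$ the volume measure, $\Delta_f=\Delta-\nabla_{\nabla f}$, and
\[
\alpha=\tfrac{n-1}{2}.
\]
We have $R\ge0$ by \cite{Chen}. After adding a constant to $f$,
\begin{gather}
R+|\nabla f|^2=f,\qquad \Delta f=\tfrac n2-R,\qquad \Delta_ff=\tfrac n2-f,\label{basic}\\
\Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl};\label{elliptic}
\end{gather}
see \cite{Cao}. Thus $2\sqrt f$ is $1$-Lipschitz and the flow $\Phi_\tau$ of $\nabla f$ is complete. The metrics $\Phi_\tau^*g$ form a Ricci flow up to scaling and a change of time. The metric is real analytic \cite{Ko}, and $\pi_1(M)$ is finite \cite{Wy}.

\begin{theo}[\cite{CZ}]\label{growth}
For fixed $o\in M$, the function $2\sqrt f-d(o,\cdot)$ is bounded, and $\Vol B(o,r)\le Cr^n$ for large $r$. In particular $f$ is proper and $\int_Me^{-cf}dV<\infty$ for every $c>0$.
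\end{theo}

\begin{lem}[{\cite[Lemma 8.3]{P}}]\label{perelman}
Let $c$ be a minimizing geodesic of unit speed. If $\Ric\le\rho^{-2}g$ on the balls of radius $\rho$ about its endpoints, then $\int_c\Ric(c',c')\le C_n/\rho$.
\end{lem}

We also use standard facts about a locally semiconvex function $u$. Its Hessian is a Radon measure with nonnegative singular part, so lower bounds in the barrier sense hold as measures. Its subdifferential $\partial u(x)$ is the convex hull of the limits of $\nabla u$ at $x$. If uniformly semiconvex functions $u_j$ converge uniformly to $u$ and $x_j\to x$, then every limit of elements of $\partial u_j(x_j)$ lies in $\partial u(x)$. The same facts, with signs reversed, hold for semiconcave functions.

\begin{lem}\label{rank}
Suppose that \eqref{pinch} holds on a connected open set $U\subset M$. Then on $U$ we have $\Ric\ge0$, $|\Rm|\le C(n,\Lambda)R$ and
\begin{equation}\label{lambda}
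\Delta_f\lambda_1\le(1+2\Lambda R)\lambda_1
\end{equation}
in the barrier and distribution senses. If $\lambda_1$ vanishes at a point of $U$, then the universal cover of $M$ splits off a line.
\end{lem}

\begin{proof}
Summing \eqref{pinch} over an orthonormal basis of $v^\perp$ gives $\Ric(v,v)\ge0$. Summing over all but one vector gives $K(v,w)\le(1+(n-2)\Lambda)\Ric(v,v)$. Hence $|K(v,w)|\le C\Ric(v,v)\le CR$. In a Ricci eigenbasis, \eqref{elliptic} yields
\[
(\Delta_f\Ric)(e_1,e_1)=\lambda_1-2\sum_jK(e_1,e_j)\lambda_j\le(1+2\Lambda R)\lambda_1.
\]
Extending $e_1$ by radial parallel transport gives an upper barrier for the locally semiconcave function $\lambda_1$. This proves \eqref{lambda}.

If $\lambda_1$ has a zero, it vanishes on $U$ by the strong maximum principle. Take an open subset on which $\Ric$ has constant rank, and a local section $X$ of $\ker\Ric$. Then $\Rm(X,\cdot,X,\cdot)=0$, so $(\Delta_f\Ric)(X,X)=0$ and
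\[
0=\Delta_f\big(\Ric(X,X)\big)=-2\sum_i\Ric(\nabla_iX,\nabla_iX).
\]
So $\ker\Ric$ is parallel with flat leaves, and there is a nonzero parallel vector field on an open set. By analyticity it extends to the universal cover, and de Rham's theorem applies.
\end{proof}

\section{Estimates on the Busemann function}\label{sec3}

From now until Proposition \ref{zero}, $M$ is noncompact and \eqref{pinch} holds on an end $E$. In this section we introduce the quantities $\phi,\eta,q$ and derive the identity that relates them.

Choose a ray $\gamma$ which eventually lies in $E$. The function $2\sqrt{f(\gamma(s))}-s$ is nonincreasing, and it is bounded by Theorem \ref{growth}. Shift the parameter so that its limit is zero, and put
\[
b_L=L-d(\cdot,\gamma(L)),\qquad b=\lim_{L\to\infty}b_L.
\]
Then $b_L\le b\le2\sqrt f$ and $b(\gamma(s))=s$. From each $x$ there issues an \emph{asymptote}, that is, a ray $\sigma$ with $b(\sigma(s))=b(x)+s$. Where $b$ is differentiable, $\nabla b=\sigma'(0)$.

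Fix $t_0\ge1$ so large that $\Omega=\{b>t_0\}$ misses the compact set defining $E$. For $x\in\Omega$ and large $L$, a minimizing segment from $x$ to $\gamma(L)$ stays in $\{b_L>t_0\}\subset\Omega$. Hence $\Omega\subset E$. On $\Omega$ define
\[
\phi=f-\frac{b^2}4\ge0,\qquad \eta=\langle\nabla\phi,\nabla b\rangle=\langle\nabla f,\nabla b\rangle-\frac b2\quad\text{a.e.}
\]
Our normalization gives $\phi(\gamma(s))=o(s)$.

\begin{lem}\label{busemann}
The following hold on $\Omega$.

{\rm(i)} Every asymptote $\sigma$ from $x$ satisfies
\[
\langle\nabla f,\sigma'(0)\rangle-\frac{b(x)}2\ge\int_0^\infty\Ric(\sigma',\sigma')\,ds.
\]
In particular $\eta\ge0$.

{\rm(ii)} The function $b$ is locally semiconvex and $\nabla^2b\ge-\Lambda\eta\,g$.

{\rm(iii)} We have $|\nabla\phi|^2=\phi-R-b\eta$. Hence $R\le\phi$, $b\eta\le\phi$ and $|\nabla\sqrt\phi|\le\frac12$.

{\rm(iv)} The measure $q=\Delta b-\eta\,dV$ is nonnegative.
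\end{lem}

\begin{proof}
(i) By \eqref{soliton}, $(\phi\circ\sigma)''=-\Ric(\sigma',\sigma')\le0$. A nonnegative concave function on $[0,\infty)$ has nonnegative derivative. Integrating gives the claim.

(ii) The function $b(x)+L-d(\cdot,\sigma(L))$ is a smooth lower barrier for $b$ at $x$. Apply the second variation formula to parallel fields multiplied by $1-s/L$. By \eqref{pinch}, the Hessian of the barrier at $x$ is at least
\[
-\Big(\frac1L+\Lambda\int_0^L\Ric(\sigma',\sigma')\,ds\Big)g.
\]
Now use (i) and let $L\to\infty$.

(iii) Expand $|\nabla f-\frac b2\nabla b|^2$ and use \eqref{basic}.

(iv) Fix $\delta\ge1$ and a compact subset of $\Omega$. For large $L$, let $x$ be a point of this set outside the cut locus of $\gamma(L)$. Let $\sigma:[0,\ell]\to\Omega$ be the segment from $x$ to $\gamma(L)$, and put $y=\sigma(\ell-\delta)$. Use the second variation formula with the cutoff that equals $1$ on $[0,\ell-\delta]$ and decreases linearly to $0$. Since $\Ric\ge0$ on $\Omega$,
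\[
\Delta b_L(x)+\frac{n-1}\delta\ge\int_0^{\ell-\delta}\Ric(\sigma',\sigma')\,ds
\ge\langle\nabla f,\nabla b_L\rangle(x)+\frac{\ell-\delta}2-\sqrt{f(y)}.
\]
We have $\sqrt{f(y)}\le b(y)/2+\phi(y)/b(y)$ and $L-\delta\le b(y)\le b(x)+\ell-\delta$. Moreover $\phi(y)=o(L)$ by (iii). Therefore
\[
\Delta_fb_L\ge-\frac b2-\frac{n-1}\delta-o(1)
\]
almost everywhere on the compact set. Since $b_L$ is locally semiconvex there, this holds as measures. Let $L\to\infty$ and then $\delta\to\infty$.
\end{proof}

Write $\mu=\Delta b=\eta\,dV+q$. From \eqref{soliton}, \eqref{basic} and Lemma \ref{busemann} we obtain, as measures on $\Omega$,
\begin{gather}
\Delta_fb=q-\frac b2,\qquad \Delta_f\phi=\alpha-\phi-\frac b2q,\label{drift}\\
\Delta\phi=\alpha-R-\frac b2\mu,\qquad \nabla^2\phi\le\frac{1+\Lambda\phi}2\,g.\label{hessphi}
\end{gather}

Next we show that $\phi$ grows at least quadratically along the level sets of $b$.

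\begin{lem}\label{diam}
If $b(x)=b(y)=t\ge t_0+2$, then
\[
d(x,y)\le C_n\big(1+\sqrt{\phi(x)}+\sqrt{\phi(y)}\big).
\]
\end{lem}

\begin{proof}
Let $\sigma_1,\sigma_2$ be minimizing segments from $x,y$ to $\gamma(L)$, parametrized by $s=b_L$. They are defined on $[t,L]$, and $\sigma_1(t)\to x$, $\sigma_2(t)\to y$ as $L\to\infty$. Put
\[
Y_i=\nabla f-\frac s2\sigma_i',\qquad \phi_i(s)=f(\sigma_i(s))-\frac{s^2}4\ge\phi(\sigma_i(s))\ge0.
\]
By \eqref{basic}, $(\phi_i/s)'=-(R+|Y_i|^2)/s^2$. Hence $\phi_i(s)\le s\phi_i(t)/t$ and $\int_t^L|Y_i|^2s^{-2}ds\le\phi_i(t)/t$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{length}
\int_t^L\frac{|Y_i|+\sqrt{\phi_i}}{s^2}\,ds\le\frac{3\sqrt{\phi_i(t)}}t.
\end{equation}
Let $D(s)=d(\sigma_1(s),\sigma_2(s))$, and let $c$ be a minimizing geodesic between these points. For almost every $s$, the first variation formula and \eqref{soliton} give
\[
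\frac s2D'\ge\frac D2-\int_c\Ric(c',c')-|Y_1|-|Y_2|.
\]
By Lemma \ref{busemann}(iii), Lemma \ref{perelman} applies with $\rho^{-1}=1+\sqrt{\phi_1}+\sqrt{\phi_2}$. Thus
\[
\Big(\frac Ds\Big)'\ge-\frac{C_n}{s^2}\Big(1+\sum_{i=1}^2\big(|Y_i|+\sqrt{\phi_i}\big)\Big).
\]
Integrate over $[t,L]$, use $D(L)=0$ and \eqref{length}, and let $L\to\infty$.
\end{proof}

Put $S_t=\{t\le b\le t+1\}$ and $t_1=2t_0+3$.

\begin{lem}\label{finite}
We have
\begin{equation}\label{mass}
\int_{\{b\ge t_1\}}e^{-\phi}\,(d\mu+\phi\,dq)<\infty.
\end{equation}
Moreover, there are $A_0,c_0>0$ such that
\begin{equation}\label{core}
\Vol\big(S_t\cap\{\phi\le A_0\}\big)\ge c_0\qquad\text{for all }t\ge t_1.
\end{equation}
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{slab}
\int_{S_t}e^{-\phi/2}dV\le C\qquad\text{for all }t\ge t_1-1.
\end{equation}
Let $y$ minimize $\phi$ on $\{b=t+1\}$. Move $x\in S_t$ along an asymptote to this level and apply Lemma \ref{diam}. This gives $d(x,y)\le C(1+\sqrt{\phi(x)})$. The ball $B(y,t/2)$ lies in $\Omega$, so its contribution to \eqref{slab} is bounded by Bishop's inequality. On the rest of $S_t$ we have $t\le C(1+\sqrt\phi)$, hence $f\le C(1+\phi)$, and Theorem \ref{growth} applies. This proves \eqref{slab}.

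Now $\dv(e^{-\phi}\nabla b)=e^{-\phi}q$ and $\dv(\phi e^{-\phi}\nabla b)=e^{-\phi}(\eta+\phi q)$. So for Lipschitz $\zeta$ with compact support in $(t_0,\infty)$,
\begin{align}
\int\zeta(b)e^{-\phi}dq&=-\int\zeta'(b)e^{-\phi}dV,\label{m1}\\
\int\zeta(b)e^{-\phi}(\eta\,dV+\phi\,dq)&=-\int\zeta'(b)\phi e^{-\phi}dV.\label{m2}
\end{align}
The support of $\zeta(b)$ need not be compact, but $e^{-\phi}\le Ce^{-f}$ on it. A cutoff in $f$ and monotone convergence therefore justify both formulas.

Take $\zeta$ piecewise linear, equal to $1$ on $[t_1,t]$ and to $0$ outside $[t_1-1,t+1]$. The right sides are bounded independently of $t$ by \eqref{slab}, which proves \eqref{mass}. Also \eqref{m1} gives $\int_{S_t}e^{-\phi}dV\ge\int_{S_{t_1-1}}e^{-\phi}dV>0$. By \eqref{slab}, the part of $S_t$ where $\phi>A$ contributes at most $Ce^{-A/2}$. This proves \eqref{core}.
\end{proof}

The following identity is the first main ingredient.

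\begin{prop}\label{identity}
Let $w$ be a smooth function supported in $[t_1,\infty)$ such that $w(s)$, $sw'(s)$ and $w''(s)$ are bounded. Then, with $w$ evaluated at $b$,
\begin{equation}\label{M}
\int\Big(w''+\frac b2w'+w\Big)\eta\,e^{-\phi}dV+\int\Big((\phi-\alpha)w-\frac b2w'\Big)e^{-\phi}dq=0.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{mass} and dominated convergence, we may assume that $w$ has compact support. Test $\Delta_ff=\frac n2-f$ against $w'(b)e^{b^2/4}$ in the measure $e^{-f}dV$. This gives
\[
\int\Big(w''+\frac b2w'\Big)\Big(\frac b2+\eta\Big)e^{-\phi}dV=\int w'\Big(\phi+\frac{b^2}4-\frac n2\Big)e^{-\phi}dV.
\]
The terms $b^2w'/4$ cancel, and we are left with
\[
\int\Big(\frac b2w'\Big)'e^{-\phi}dV+\int\Big(w''+\frac b2w'\Big)\eta\,e^{-\phi}dV=\int w'(\phi-\alpha)e^{-\phi}dV.
\]
Apply \eqref{m1} to the first term, and \eqref{m1} and \eqref{m2} to the right side.
\end{proof}

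\section{Curvature bound and uniform decay of $b\eta$}\label{sec4}

In this section we work on the sets
\[
\Omega(A,T)=\{\phi\le A,\ b\ge T\}.
\]
The curvature is bounded there, since $|\Rm|\le CR\le C\phi$. By \eqref{mass},
\begin{equation}\label{tail}
\mu(\Omega(A,T))\to0\qquad\text{as }T\to\infty.
\end{equation}
We use a compactness argument to turn \eqref{tail} into a pointwise estimate. The estimate also controls the jumps of $\nabla b$.

For $p\in\partial b(x)$ put $\eta(p)=\langle\nabla f,p\rangle-b/2$. Then $|p|\le1$ and $\eta(p)\ge0$. The vector $P=\nabla f-\frac b2p$ is a supergradient of $\phi$ at $x$, and
\begin{equation}\label{defect}
\phi-R-|P|^2=b\,\eta(p)+\frac{b^2}4\big(1-|p|^2\big).
\end{equation}

\begin{prop}\label{small}
For all $A,\delta>0$ there is $T$ such that
\[
b\,\eta(p)+b^2\big(1-|p|^2\big)\le\delta\qquad\text{for all }x\in\Omega(A,T),\ p\in\partial b(x).
\]
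\end{prop}

\begin{proof}
Suppose not. Then there are points $x_i$ with $\phi(x_i)\le A$ and $t_i=b(x_i)\to\infty$, and supergradients $P_i$ of $\phi$ at $x_i$, for which \eqref{defect} is at least $\delta/4$. Let $B_i=B(x_i,1)$. On $B_i$ we have $\phi\le A'=(\sqrt A+1)^2$.

\smallskip
\textbf{Step 1: bounded geometry.} We have $0\le|\nabla f|^2\le f$, and by Lemma \ref{busemann}(iii),
\[
0\le\langle\nabla f,\nabla\phi\rangle=|\nabla\phi|^2+\frac b2\eta\le\phi.
\]
So, on $B_i$ and for $-1\le\tau\le0$,
\begin{equation}\label{flow}
e^\tau f\le f\circ\Phi_\tau\le f,\qquad e^\tau\phi\le\phi\circ\Phi_\tau\le\phi,
\end{equation}
as long as the flow stays in $\Omega$. Since $b^2/4=f-\phi$, these bounds show for large $i$ that it does stay there, and that
\[
\Phi_\tau(B_i)\subset\Omega(A',t_i/2)\cap\{b\le2t_i\}.
\]
Hence $\Phi_\tau^*g$ has uniformly bounded curvature on $B_i\times[-1,0]$. Shi's local estimates \cite{Shi} bound all derivatives of the curvature on $B(x_i,\frac12)\times[-\frac12,0]$.

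By Lemma \ref{diam}, the set $S_{t_i}\cap\{\phi\le A_0\}$ lies within a fixed distance of $x_i$. By \eqref{core} and the Bishop--Gromov inequality in $\Omega$, we get $\Vol B_i\ge c$. So the injectivity radius at $x_i$ is bounded below.

Use normal coordinates at $x_i$ on a ball $B$ of fixed small radius. After passing to a subsequence, $g\to g_\infty$ smoothly and $\phi\to\phi_\infty$ uniformly on $B$. For any sequence $\tau_i\to0^-$, the metrics $\Phi_{\tau_i}^*g$ have the same limit $g_\infty$. By \eqref{flow}, the functions $\phi\circ\Phi_{\tau_i}$ have the same limit $\phi_\infty$.

\smallskip
\textbf{Step 2: choice of $\tau_i$.} On $B_i$ the oscillation of $f$ is at most $Ct_i$, while $|\nabla f|^2=f-R\ge b^2/4$. So each flow line spends time at most $C/t_i$ in $B_i$. By Fubini's theorem and \eqref{tail},
\[
\int_{-1}^0t_i\,\mu(\Phi_\tau(B_i))\,d\tau\le C\mu\big(\Omega(A',t_i/2)\big)\to0.
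\]
Hence there are $\tau_i\to0^-$ with $t_i\,\mu(\Phi_{\tau_i}(B_i))\to0$.

\smallskip
\textbf{Step 3: the limit.} By \eqref{hessphi}, the functions $\phi\circ\Phi_{\tau_i}$ are uniformly semiconcave on $B$, so their gradients converge almost everywhere. By Step 2, the pullbacks of $b\mu$ and $b\eta\,dV$ have total mass tending to zero. Passing to the limit in \eqref{hessphi} and Lemma \ref{busemann}(iii) gives
\[
\Delta\phi_\infty=\alpha-R_\infty,\qquad |\nabla\phi_\infty|^2=\phi_\infty-R_\infty.
\]
The first equation shows that $\phi_\infty$ is smooth, so the second holds everywhere on $B$. The functions $\phi$ themselves are uniformly semiconcave in these coordinates and converge to $\phi_\infty$. Therefore $P_i\to\nabla\phi_\infty(0)$, and \eqref{defect} tends to zero at $x_i$. This is a contradiction.
\end{proof}

\section{A key estimate of $\Delta b$}\label{sec5}

In this section we prove that $q$ is a negligible part of $\mu=\Delta b$ where $\phi$ is bounded. Combined with Proposition \ref{identity}, this will give the rapid decay of $\mu$.

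\begin{prop}\label{key}
For all $A,\varepsilon>0$ there is $T>t_1$ with the following property. If $w$ is smooth, bounded and nondecreasing, and vanishes on $(-\infty,T]$, then
\[
\int_{\{\phi\le A\}}w(b)\,dq\le\varepsilon\int w(b)e^{-\phi}d\mu.
\]
\end{prop}

\begin{proof}
Let $\delta\in(0,1)$ be chosen later. Take $T>t_1+1$ so that Proposition \ref{small} holds with this $\delta$ on $\Omega(A+3,T-1)$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,A]$, $\chi=0$ on $[A+1,\infty)$ and $|\chi'|\le2$.

\smallskip
\textbf{Claim.} For smooth $\zeta\ge0$ with compact support in $[T,\infty)$,
\begin{equation}\label{transport}
\int\chi(\phi)\zeta'(b)\,dq\le C(n,\Lambda)\,\delta\int_{\{\phi\le A+2\}}\Big(\frac{\zeta(b)}b+|\zeta'(b)|\Big)d\mu.
\end{equation}

The set $Z$ where $\phi\le A+2$ and $\operatorname{dist}(b,\operatorname{supp}\zeta)\le\frac12$ is compact. Near $Z$ we use the Riemannian convolution of Greene and Wu \cite{GW},
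\[
u_j(x)=\int_{T_xM}b(\exp_xv)\,\omega_j(|v|)\,dv,
\]
where $\omega_j$ is a standard mollifier of radius $1/j$. Then $u_j\to b$ uniformly, and $\nabla u_j\to\nabla b$ boundedly and almost everywhere. If $v(t)$ is parallel along a unit speed geodesic $c(t)$ and $|v|\le1/j$, then the curve $\exp_{c(t)}v(t)$ has speed $1+O(1/j)$ and acceleration $O(1/j)$. Averaging Lemma \ref{busemann}(ii) over these curves gives
\[
\nabla^2u_j\ge-\kappa_jg,
\]
where $\kappa_j\ge0$ is the convolution of $\Lambda\eta$ plus $C/j$. In particular $\kappa_j\to\Lambda\eta$ in $L^1$. Put
\[
\theta_j=1-|\nabla u_j|^2,\qquad \eta_j=\langle\nabla f,\nabla u_j\rangle-\frac{u_j}2,\qquad q_j=\Delta u_j-\eta_j.
\]
Then $\theta_j\to0$ and $\eta_j\to\eta$ boundedly and almost everywhere. The $u_j$ are uniformly semiconvex, so every limit of $\nabla u_j(x_j)$ with $x_j\to x$ lies in $\partial b(x)$. Proposition \ref{small} therefore gives
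\begin{equation}\label{unif}
\kappa_j+|\eta_j|+b|\theta_j|\le\frac{(1+\Lambda)\delta}b+o(1)\qquad\text{uniformly on }Z.
\end{equation}

The tensor $\nabla^2u_j+\kappa_jg$ is nonnegative, so its norm is at most its trace $m_j=\Delta u_j+n\kappa_j$. Expanding this inequality gives
\begin{equation}\label{sigma2}
(\Delta u_j)^2-|\nabla^2u_j|^2\ge-2(n-1)\kappa_jm_j.
\end{equation}
The point is that the right side is linear in $m_j$. The functions $|\Delta u_j|$, $|q_j|$ and $m_j$ are all bounded by $\bar m_j=m_j+n\kappa_j+|\eta_j|$. Moreover, in the sense of weak convergence of measures,
\begin{equation}\label{weak}
q_j\,dV\to q,\qquad \bar m_j\,dV\to\mu+(2n\Lambda+1)\eta\,dV\le(2n\Lambda+2)\mu.
\end{equation}

Since $q_j=\Delta_fu_j+u_j/2$, the weighted Bochner formula and \eqref{soliton} give $\langle\nabla q_j,\nabla u_j\rangle=-|\nabla^2u_j|^2-\frac12\Delta_f\theta_j$. Hence
\begin{equation}\label{bochner}
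\dv(q_j\nabla u_j)=(\Delta u_j)^2-|\nabla^2u_j|^2-\eta_j\Delta u_j-\tfrac12\Delta_f\theta_j.
\end{equation}
We test this against $\psi_j=\chi(f-u_j^2/4)\,\zeta(u_j)$, which has compact support in the interior of $Z$ for large $j$. Suppressing the arguments of $\chi$ and $\zeta$,
\[
\langle\nabla u_j,\nabla\psi_j\rangle=\chi\zeta'(1-\theta_j)+\chi'\zeta\Big(\eta_j+\frac{u_j}2\theta_j\Big).
\]
Also $\int\psi_j\Delta_f\theta_j\,dV=\int\theta_j\big(\Delta\psi_j+\dv(\psi_j\nabla f)\big)dV$. The last bracket equals $(\chi\zeta'-\frac{u_j}2\chi'\zeta)\Delta u_j$ plus terms that are bounded independently of $j$. The latter contribute $o(1)$, because $\theta_j\to0$ in $L^1$. We obtain
\begin{align*}
\int\chi\zeta'q_j\,dV={}&\int q_j\Big[\chi\zeta'\theta_j-\chi'\zeta\Big(\eta_j+\frac{u_j}2\theta_j\Big)\Big]dV\\
&-\int\psi_j\big[(\Delta u_j)^2-|\nabla^2u_j|^2-\eta_j\Delta u_j\big]dV\\
&+\frac12\int\theta_j\Big(\chi\zeta'-\frac{u_j}2\chi'\zeta\Big)\Delta u_j\,dV+o(1).
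\end{align*}
By \eqref{unif} and \eqref{sigma2}, the right side is at most
\[
C(n,\Lambda)\,\delta\int_Z\Big(\frac{\zeta(b)}b+|\zeta'(b)|\Big)\bar m_j\,dV+o(1).
\]
Now \eqref{weak} gives \eqref{transport}, and the Claim is proved.

\smallskip
Apply the Claim to $\zeta(s)=\xi(s/\rho)\int_0^sw$, where $\xi$ is a cutoff equal to $1$ near $0$, and let $\rho\to\infty$. The functions $\zeta/s$ and $\zeta'$ stay bounded and $\mu(\Omega(A+2,T))$ is finite, so dominated convergence applies. Since $w$ is nondecreasing, $\int_0^sw\le sw(s)$. Thus
\[
\int_{\{\phi\le A\}}w(b)\,dq\le2C\delta\int_{\{\phi\le A+2\}}w(b)\,d\mu\le2C\delta e^{A+2}\int w(b)e^{-\phi}d\mu.
\]
It remains to choose $\delta$ with $2C\delta e^{A+2}\le\varepsilon$.
\end{proof}

\begin{prop}\label{decay}
For every $a\ge1$ we have $\int_{\{b\ge t_1\}}b^ae^{-\phi}d\mu<\infty$.
\end{prop}

\begin{proof}
Put $A=\alpha+\frac a2+1$. Take $T\ge2a$ as in Proposition \ref{key} with $\varepsilon=\frac1{4A}$. Let $\xi$ be smooth and nondecreasing, with $\xi=0$ on $(-\infty,T]$ and $\xi=1$ on $[T+1,\infty)$. For $\rho\ge1$ set
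\[
w(s)=\xi(s)\,\frac{s^a}{1+(s/\rho)^a}.
\]
For $s\ge T+1$ we have $0\le sw'\le aw$ and $w''\ge-a(a+1)s^{-2}w\ge-\frac12w$. So on $\{b\ge T+1\}$,
\[
w''+\frac b2w'+w\ge\frac w2,\qquad (\phi-\alpha)w-\frac b2w'\ge w-Aw\,\mathbf 1_{\{\phi\le A\}}.
\]
By \eqref{mass}, the contribution of $S_T$ to all the integrals is bounded independently of $\rho$. Propositions \ref{identity} and \ref{key} now give
\[
\frac12\int we^{-\phi}d\mu\le C+A\int_{\{\phi\le A\}}w\,dq\le C+\frac14\int we^{-\phi}d\mu.
\]
The integral is finite because $w$ is bounded, so it is at most $4C$. Let $\rho\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec6}

In this section we show that positive Ricci curvature would force a polynomial lower bound for $\eta$, contrary to Proposition \ref{decay}. The use of a barrier for $\lambda_1$ comes from \cite{MW}. Our barrier is supported where $\phi$ is bounded.

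\begin{prop}\label{zero}
The smallest Ricci eigenvalue vanishes at some point of $E$.
\end{prop}

\begin{proof}
Suppose that $\lambda_1>0$ on $\Omega$. Put
\[
A=\alpha+1+(\sqrt{A_0}+1)^2,\qquad \beta=1+2\Lambda A,\qquad a=2\beta+6,
\]
and fix $T\ge t_1$ with $T^2\ge aA$. Consider
\[
\psi=F(\phi,b)=(A-\phi)_+^3\,b^{-a}.
\]
The function $F$ is $C^2$, and its second partial derivatives are nonnegative. Since $\langle\nabla\phi,\nabla b\rangle=\eta\ge0$, the chain rule and \eqref{drift} give, as measures on $\{b>T\}$,
\[
\Delta_f\psi\ge(A-\phi)_+^2\,b^{-a}\Big[3(\phi-\alpha)+\frac a2(A-\phi)+\Big(\frac{3b}2-\frac{a(A-\phi)}b\Big)q\Big].
\]
The coefficient of $q$ is nonnegative, and $\phi-\alpha\ge-(A-\phi)$. Hence $\Delta_f\psi\ge\beta\psi$.

On $U=\{\phi<A,\ b>T\}$ we have $R\le A$, so \eqref{lambda} gives $\Delta_f\lambda_1\le\beta\lambda_1$. Choose $c>0$ with $c\psi\le\lambda_1$ on the compact set $\{\phi\le A,\ b=T\}$, and put $u=c\psi-\lambda_1$. Then $\Delta_fu\ge\beta u$ on $U$ and $u\le0$ on $\partial U$. Also $\psi\to0$ at infinity in $U$. So for $\varepsilon>0$ the function $(u-\varepsilon)_+$ has compact support in $U$, and testing against it shows that it vanishes. Therefore
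\[
\lambda_1\ge c\,(A-\phi)^3b^{-a}\qquad\text{on }U.
\]

Let $t>T$ and $x\in S_t\cap\{\phi\le A_0\}$. For unit time, an asymptote from $x$ stays in $\{\phi\le A-1,\ t\le b\le t+2\}$. By Lemma \ref{busemann}(i), $\eta(x)\ge c(t+2)^{-a}$ for almost every such $x$. Together with \eqref{core}, this gives
\[
\int_{S_t}b^ae^{-\phi}\eta\,dV\ge c'>0\qquad\text{for all }t>T.
\]
Summing over integers $t$ contradicts Proposition \ref{decay}.
\end{proof}

\textbf{The proof of Theorem \ref{main}.}
By Proposition \ref{zero} and Lemma \ref{rank}, the universal cover splits off a line. Write it as $\widetilde M=\R^m\times N$, where $m\ge1$ and $N$ is simply connected with no Euclidean factor. The covering is finite. Restricting $f$ to a slice shows that $N$ is a point or a shrinking gradient Ricci soliton of dimension at least two.

We claim that \eqref{pinch} holds on all of $N$. The preimage of the compact set defining $E$ lies in $\{|z|\le\rho\}\times N'$, for some $\rho$ and some compact $N'\subset N$. The preimage $\widetilde E$ of $E$ is unbounded, so it contains a point $(z,y)$ with $|z|>\rho$ or $y\notin N'$. In the second case it contains $\R^m\times\{y\}$. So we may assume that $|z|>\rho$, and then $\{z\}\times N\subset\widetilde E$. This proves the claim.

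Since $N$ does not split off a line, Lemma \ref{rank} gives $\Ric_N>0$. If $N$ were noncompact, this would contradict Proposition \ref{zero} applied to $N$. Hence $N$ is compact.
\qed

\medskip
\textbf{The proof of Corollaries \ref{inter} and \ref{five}.}
By averaging, $\Ric_k\ge0$ with $k\le n-2$ implies $\Ric_{n-2}\ge0$. This says that $K(v,e)\le\Ric(v,v)$ for all orthonormal $v,e$. Completing $v,w$ to an orthonormal basis, we get
\[
K(v,w)\ge\Ric(v,v)-(n-2)\Ric(v,v)=-(n-3)\Ric(v,v).
\]
So \eqref{pinch} holds with $\Lambda=n-3$. If $M$ is noncompact, Theorem \ref{main} applies, and $\Ric$ is then nowhere positive definite. If $M$ is compact, so is its universal cover, and $\Ric>0$ by Lemma \ref{rank}. This proves Corollary \ref{inter}. Corollary \ref{five} follows from Theorem \ref{main}, because compact simply connected shrinking solitons of dimension two or three are round spheres; see \cite{Cao}.
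\qed

\section{An end with positive Ricci curvature}\label{sec7}

In this section we prove Proposition \ref{example}. We use the following theorem \cite{Ku,Ma}: if $\Psi$ is smooth, then every formal power series solution of a system $y^2X'(y)=\Psi(y,X)$ is the Taylor series of a smooth solution on some interval $[0,y_0)$.

Let $\sigma_1,\sigma_2,\sigma_3$ be a left-invariant orthonormal coframe on the unit sphere $\mathbb S^3$. Consider
\[
g=dr^2+4e^{2u}\big(e^{-2h}(\sigma_1^2+\sigma_2^2)+e^{4h}\sigma_3^2\big),
\]
with $u,h,f$ functions of $r$. The level sets have principal curvatures $u'-h'$ (twice) and $u'+2h'$. Their Ricci eigenvalues are $e^{-2u}(e^{2h}-\frac12e^{8h})$ (twice) and $\frac12e^{8h-2u}$. With $F=f'-3u'$, equation \eqref{soliton} becomes
\[
u''=Fu'+U,\qquad h''=Fh'+H,\qquad F'=\tfrac12+3u'^2+6h'^2,
\]
where
\begin{align*}
U&=\tfrac13e^{-2u}\big(2e^{2h}-\tfrac12e^{8h}\big)-\tfrac12=-u-4h^2+O(u^2+|h|^3),\\
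H&=\tfrac13e^{-2u}\big(e^{8h}-e^{2h}\big)=2h+O(u^2+h^2).
\end{align*}
Take $y=F^{-2}$ as the independent variable, with $F>0$. Put $p=Fu'$, $z=Fh'$ and $G=1+6y(p^2+2z^2)$. Then $dy/dr=-y^{3/2}G$, and the system is equivalent to
\begin{alignat*}{2}
y\,u_y&=-\frac pG,&\qquad y^2p_y&=-\frac{yp}2-\frac{p+U}G,\\
y\,h_y&=-\frac zG,&\qquad y^2z_y&=-\frac{yz}2-\frac{z+H}G.
\end{alignat*}
We look for power series in $y$ without constant terms. At order $j$, the equations prescribe
\[
ju_j+p_j,\qquad p_j-u_j,\qquad jh_j+z_j,\qquad z_j+2h_j
\]
in terms of lower coefficients. This linear system is invertible except at $j=2$. There the right sides vanish, and we choose $h_2=1$, $z_2=-2$. We obtain a formal solution, and hence a smooth one, with
\[
h=y^2+O(y^3),\qquad u=-\tfrac45y^4+O(y^5).
\]
Here the value of $u_4$ comes from $4u_4+p_4=0$ and $p_4-u_4=4$.

As $y\to0$ we have $r\to\infty$, and the metric converges to the round cylinder. Using $d/dr=-y^{3/2}G\,\partial_y$, we find
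\[
\Ric(\partial_r,\partial_r)=-3u''-3u'^2-6h'^2=\Big(\frac{216}5-24\Big)y^5+O(y^6)=\frac{96}5y^5+O(y^6).
\]
The Ricci tensor is diagonal in the given coframe, and by \eqref{soliton} its other eigenvalues are $\frac12+O(y^2)$. So $\Ric>0$ for large $r$, which proves Proposition \ref{example}.
\qed

\medskip
\noindent\textbf{Remark.} In this example the plane spanned by $\partial_r$ and the Hopf direction has curvature $-10y^3+O(y^4)$. Thus \eqref{pinch} fails for every $\Lambda$. We do not claim that this end extends to a complete soliton.

\end{document}
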